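# Exact algorithms for highly connected spanning subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A survivable network is a spanning subgraph that contains prescribed numbers of disjoint paths between its vertices. The best published running time for finding a cheapest $k$-edge-connected spanning subgraph of an $n$-vertex graph is $2^{O(kn)}$. We solve this problem on simple graphs in deterministic time $2^{O(n)}$, with a constant independent of $k$. We also count the networks meeting arbitrary edge-connectivity requirements up to $r$ in time $(r+1)^{O(n)}$, and the $k$-vertex-connected spanning subgraphs in time $n^{O(n)}$. For polynomially bounded costs, cheapest solutions are found within the same two bounds.

## Introduction

The design of cheap networks that survive failures goes back to Steiglitz, Weiner and Kleitman [SWK]. One is given a multigraph $G=(V,E)$ with $n$ vertices and $m$ edges, a cost for every edge, and a requirement $r(u,v)$ for every pair of vertices. A set $F\subset E$ is *feasible* if it contains $r(u,v)$ edge-disjoint paths between $u$ and $v$ for all $u,v$. The task is to find a cheapest feasible set. When all requirements equal $k$, the feasible sets are the $k$-edge-connected spanning subgraphs. There are corresponding problems for digraphs and for vertex connectivity.

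The best known special case is the travelling salesman problem, which is obtained for $k=2$ by adding a large constant to all costs. Bellman [Be] and Held and Karp [HK] solved it in time $2^n$. Here and below, factors polynomial in the input length are suppressed.

One would like to know how much more a higher connectivity costs in running time. A minimal solution has $O(kn)$ edges, so enumeration takes time $2^{O(kn\log n)}$. Fomin, Lokshtanov, Panolan and Saurabh [FLPS] obtained $2^{O(n)}$ for strongly connected spanning subgraphs. Agrawal, Misra, Panolan and Saurabh [AMPS] then obtained $2^{O(kn)}$ for $k$-edge-connectivity in graphs and digraphs. For $k$ proportional to $n$ this is no better than trying all edge sets, and it leaves open whether the base of the exponential has to depend on $k$.

More recent single-exponential algorithms treat connectivity at most two [JKNW], [KK]. The parameterized algorithms of [FML] and [KoT], applied to solutions with $\Theta(kn)$ edges, do not improve on enumeration. For unequal requirements, and for vertex connectivity with general $k$, we know of no published bound that does. Our results are as follows.

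**Theorem:** *A cheapest $k$-edge-connected spanning subgraph of a simple graph with arbitrary integer costs can be found deterministically in time $C^n$, where $C$ is an absolute constant.*

**Theorem:** *For requirements at most $r$, the feasible subgraphs of a multigraph can be counted in time $(r+1)^{O(n)}$. For every $k$, the $k$-vertex-connected spanning subgraphs of a graph or digraph can be counted in time $n^{O(n)}$. In both cases a cheapest solution can be found in the same time if the costs are polynomially bounded.*

For ordinary connectivity, counting in single-exponential time is due to Buzacott [Bu]; see also [BHKK].

We outline the proofs, beginning with the second theorem. A subgraph is infeasible when some vertex set is *deficient*, that is, has too small a boundary. Plain inclusion–exclusion would run over all families of vertex sets. We show that the laminar families suffice, because for each infeasible subgraph the laminar families of deficient sets form a contractible complex.

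This technique is used by Orlik [O, Satz 5.3 and Lemma 6.3] for the unstable locus of a flag variety. There, supermodularity of the degree contracts the complex of destabilizing subspaces of a point, so that chains of subspaces suffice. The general link between contractibility and shortened inclusion–exclusion is treated by Naiman and Wynn [NW]. Orlik's contraction adds a fixed subspace to every other one. Unions of our deficient sets need not be deficient, and we contract instead by means of extreme sets [WN] and atoms [Ma]. A different cancellation identity, for 2-vertex-connectivity, is given in [KK].

For the first theorem we show that an optimal solution consists of only $O(n)$ edges between the parts of a vertex partition, together with a cheapest subgraph of prescribed minimum degrees inside each part. The latter is computed by matching. Connectivity can then be tested on a contraction with $O(n/k)$ vertices, where the arborescence and matroid method of [AMPS] needs rank $O(n)$ only. Contractions that preserve the nontrivial minimum cuts of a given simple graph were introduced by Kawarabayashi and Thorup [KaT] and sharpened in [LST], [GNT]. We borrow their removal of loose vertices. Our partition must in addition control cuts that become small only after an exchange of edges.

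Section 1 collects facts about set functions. Section 2 derives the structure of optimal solutions from a partition property, which is proved in Section 3. The precise results are stated in Section 4. Section 5 introduces the complex of deficient sets, and Section 6 proves its contractibility. The algorithms are constructed in Sections 7 and 8.

## 1. Weakly supermodular functions

Throughout, $n\ge2$ and there are no loops. Spanning subgraphs are identified with their edge sets. We write $F[X]$ for the set of edges of $F$ with both ends in $X$, and $\delta_F(X)$ for the set of those with exactly one end in $X$. Put $d_F(X)=|\delta_F(X)|$. In the directed case $d_F^+(X)$ and $d_F^-(X)$ count the leaving and entering arcs.

The sets $N_F^+[X]$ and $N_F^-[X]$ consist of $X$ and its out-neighbours, respectively in-neighbours. They coincide for undirected $F$. For a function $b$ on $V$ we put $b(X)=\sum_{v\in X}b(v)$.

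**Definition 1.1.** Two sets *overlap* if they meet and neither contains the other. A family of nonempty sets is *laminar* if no two members overlap. A maximal laminar family of subsets of a nonempty set is a *hierarchy*.

A hierarchy on $V$ is a binary tree with root $V$ whose leaves are the singletons. It has $2n-1$ members. Hence there are $n^{O(n)}$ laminar families on $V$, and they can be listed in time $n^{O(n)}$.

**Definition 1.2.** A function $h$ on the subsets of a finite set is *weakly supermodular* if all overlapping $X,Y$ satisfy
$$h(X)+h(Y)\le\max\{h(X\cap Y)+h(X\cup Y),\ h(X\setminus Y)+h(Y\setminus X)\}.$$

Three examples will be needed. The first is standard (cf. [J]).

**Example 1.3.** a) Let $F$ be a multigraph with requirements $r(u,v)\ge0$. Put $f(X)=\max\{r(u,v):u\in X,\ v\notin X\}$, with $f(\emptyset)=f(V)=0$, and
$$h=f-d_F.$$
By Menger's theorem, $F$ is feasible if and only if $h\le0$.

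We have $f(V\setminus X)=f(X)$ and $f(A\cup B)\le\max\{f(A),f(B)\}$. Among the four corners $X\cap Y$, $X\setminus Y$, $Y\setminus X$, $V\setminus(X\cup Y)$, let $Q$ minimize $f$. Up to complements, $X=Q\cup Q'$ and $Y=Q\cup Q''$ for two opposite corners $Q',Q''$. Thus $f(X)+f(Y)\le f(Q')+f(Q'')$. Since also $d_F(X)+d_F(Y)\ge d_F(Q')+d_F(Q'')$, the function $h$ is weakly supermodular.

b) Let $F$ be a directed multigraph and fix $s\in V$. On subsets of $V\setminus\{s\}$ put
$$h=k-\min\{d_F^+,d_F^-\}.$$
Here *feasible* means $k$-arc-connected, which is equivalent to $h(X)\le0$ for all $X\ne\emptyset$. Both $d_F^+$ and $d_F^-$ are submodular. Submodularity of $d_F^+$ at $X$ and $V\setminus Y$ gives
$$d_F^+(X)+d_F^-(Y)\ge d_F^+(X\setminus Y)+d_F^-(Y\setminus X).$$
So $h$ is weakly supermodular.

c) Let $F$ be a graph or digraph and $1\le k<n$. Here *feasible* means $k$-vertex-connected: deleting fewer than $k$ vertices always leaves a (strongly) connected graph. Put $X^\pm=V\setminus N_F^\pm[X]$ and
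$$h^\pm(X)=|X|+|X^\pm|-(n-k).$$
We have $(X\cup Y)^\pm=X^\pm\cap Y^\pm$ and $(X\cap Y)^\pm\supset X^\pm\cup Y^\pm$. Hence both functions are supermodular.

**Definition 1.4.** A nonempty set $X$ is *extreme* for $h$ if $h(Y)<h(X)$ whenever $\emptyset\ne Y\subsetneq X$. For any nonempty $X$ we choose a set $\beta(X)$ that maximizes $h$ among the nonempty subsets of $X$ and is inclusion-minimal with this property.

**Lemma 1.5.** *Let $h$ be weakly supermodular. Then $\beta(X)$ is extreme and overlaps no extreme subset of $X$.*

**Proof:** Minimality shows that $B=\beta(X)$ is extreme. Suppose $B$ overlaps an extreme set $Y\subset X$. Then $h(B\cap Y)$ and $h(Y\setminus B)$ are smaller than $h(Y)$, while $h(B\cup Y)$ and $h(B\setminus Y)$ are at most $h(B)$. This contradicts Definition 1.2. $\square$

## 2. The subgraphs $K(P,b)$ and their classes

In this section $G=(V,E)$ is a simple undirected graph with integer costs $c$, and $k\ge1$. We replace the cost of the $i$-th edge $e_i$ by $2^mc(e_i)+2^{i-1}$. Distinct edge sets then have distinct costs, and an optimum for the new costs is optimal for the old ones.

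**Definition 2.1.** Let $b:V\to\mathbb Z_{\ge0}$.

a) For $P\subset V$, let $K(P,b)$ be the cheapest set $K\subset E[P]$ with $d_K(v)+b(v)\ge k$ for all $v\in P$, if such a set exists.

b) A *$b$-configuration* consists of a partition of $V$ and a set $F\subset E$ with two properties: $F[P]=K(P,b)$ for every part $P$, and every vertex $v$ meets exactly $b(v)$ edges of $F$ that join different parts.

The complement of $K(P,b)$ in $E[P]$ is a most expensive edge set subject to upper bounds on the degrees. It is therefore computable in polynomial time [Sch, Ch. 33]. Every configuration has minimum degree at least $k$.

**Definition 2.2.** Let $H$ be a simple graph on a set $U$, and let $b:U\to\mathbb Z_{\ge0}$ satisfy $w(v):=d_H(v)+b(v)\ge k$ for all $v$. A *weak cut* of $(H,b)$ is a pair $(S,\Gamma)$ with $S\subset U$ and $\Gamma\subset\delta_H(S)$ such that

i) every vertex meets at most two edges of $\Gamma$;

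ii) $|\delta_H(S)\setminus\Gamma|<k$;

iii) every vertex $v$ meets at most $w(v)/2+2$ edges of $\delta_H(S)$.

It *breaks* a set $P\subset U$ if $P$ meets both $S$ and $U\setminus S$, and $\Gamma\subset H[P]$.

**Proposition 2.3.** *There is a partition of $U$ such that*

i) *no part is broken by a weak cut;*

ii) *at most $90|U|+4b(U)$ edges of $H$ join different parts;*

iii) *there are at most $(82|U|+4b(U))/k$ parts.*

*It can be computed in time $2^{|U|}$.*

We postpone the proof to Section 3 and first apply the proposition twice. Both applications use the following observation. If $F$ has minimum degree at least $k$ and $S$ is a minimum cut of $F$ with $d_F(S)<k$, then

$$\text{every vertex has at most half of its } F\text{-edges in }\delta_F(S).\tag{1}$$

Indeed, neither side is a single vertex, so moving any vertex to the other side gives another cut.

**Lemma 2.4.** *Let $F,F''\subset E$ have minimum degree at least $k$, and let $c(F'')<c(F)$. There is a set $T\subset F\triangle F''$ such that $F\triangle T$ has minimum degree at least $k$ and is cheaper than $F$. Moreover, $T$ can be chosen so that every vertex meets at most two edges of $T\cap F$ and at most two edges of $T\setminus F$.*

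**Proof:** Choose $T$ inclusion-minimal as in the first assertion; the set $F\triangle F''$ itself qualifies. Changes of cost are additive. Hence $T$ cannot be split into two or more nonempty sets $T_j$ such that every $F\triangle T_j$ has minimum degree at least $k$.

Colour $T\cap F$ red and $T\setminus F$ blue. At each vertex form as many red–blue pairs of edges as possible. Following the pairs decomposes $T$ into alternating trails. The unpaired edges at a vertex all have the same colour. So exchanging along a single trail changes each degree by an amount between $0$ and the change caused by $T$. Therefore $T$ is a single trail $e_1,\dots,e_l$.

Suppose three edges of one colour meet $v$. After reversing the trail if necessary, two of them, $e_i$ and $e_j$ with $i<j$, both start at $v$. Then $e_i,\dots,e_{j-1}$ is a closed alternating trail of even length, and exchanging along it changes no degree. Together with its complement in $T$ it gives a forbidden splitting. $\square$

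**Proposition 2.5.** *If $G$ is $k$-edge-connected, its cheapest $k$-edge-connected spanning subgraph $F^*$ belongs to a $b$-configuration with $b(V)\le180n$.*

**Proof:** Apply Proposition 2.3 to $(F^*,0)$. Let $b(v)$ count the edges of $F^*$ at $v$ that join different parts. Then $b(V)\le180n$. For each part $P$, the set $F^*[P]$ satisfies the degree conditions defining $K(P,b)$.

Suppose $F^*[P]\ne K(P,b)$. Apply Lemma 2.4 to $F^*$ and $(F^*\setminus F^*[P])\cup K(P,b)$. This yields $T\subset E[P]$ and a graph $F'=F^*\triangle T$ cheaper than $F^*$. So $F'$ has a minimum cut $S$ with $d_{F'}(S)<k$. Put
$$\Gamma=\delta_{F^*}(S)\setminus F'\subset T\cap F^*.$$
Conditions i) and ii) of Definition 2.2 hold.

Let $x,y$ be the numbers of edges of $F^*$ at a vertex $v$ that do, respectively do not, cross $S$. Define $x',y'$ likewise for $F'$. By Lemma 2.4 and (1),
$$x\le x'+2\le y'+2\le y+4.$$
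Hence $x\le d_{F^*}(v)/2+2$, and $(S,\Gamma)$ is a weak cut of $(F^*,0)$. Since $d_{F^*}(S)\ge k$, the set $\Gamma\subset F^*[P]$ is nonempty. Thus $(S,\Gamma)$ breaks $P$, a contradiction. $\square$

For each pair $(P,b)$ such that $K(P,b)$ exists, we fix the partition of $P$ computed by Proposition 2.3 for $(K(P,b),b|_P)$. Its parts are called the *classes* of $P$. If $b(V)\le180n$, any family of disjoint sets $P$ has altogether at most

$$(82n+4\cdot180n)/k=802n/k\tag{2}$$

classes. For a configuration, let $\overline F$ be obtained from $F$ by contracting every class to a vertex and deleting loops. We regard a one-vertex multigraph as $k$-edge-connected.

**Proposition 2.6.** *The graph $F$ of a $b$-configuration is $k$-edge-connected if and only if $\overline F$ is.*

**Proof:** Every cut of $\overline F$ is a cut of $F$. Conversely, let $S$ be a minimum cut of $F$ with $d_F(S)<k$. On each part $P$ we have $d_{K(P,b)}+b=d_F$. By (1), the pair $(S\cap P,\emptyset)$ is a weak cut of $(K(P,b),b|_P)$. It breaks no class, so $S$ is a union of classes. $\square$

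## 3. The proof of the partition property

Put $u=|U|$. Given sets $S_1,\dots,S_i\subset U$, a *cell* is a maximal set of vertices no two of which are separated by any $S_j$. A vertex $v$ is *loose* if it has fewer than $3w(v)/4$ neighbours in its cell. Let $\mathcal P_i$ be the partition whose parts are the individual loose vertices and, for each cell, the set of its remaining vertices, if there are any.

We start with $i=0$. As long as some weak cut breaks a part of $\mathcal P_i$, we call it $(S_{i+1},\Gamma_{i+1})$ and continue. Let $C_{i+1}$ be the cell of $S_1,\dots,S_i$ containing the broken part. Thus $\Gamma_{i+1}\subset H[C_{i+1}]$.

**Lemma 3.1.** *The process stops after $t\le8u/k$ steps.*

**Proof:** A broken part has at least two vertices, so none of its vertices is loose. Hence each side of $S_{i+1}$ contains a vertex $v\in C_{i+1}$ with at least $3w(v)/4$ neighbours in $C_{i+1}$. At most $w(v)/2+2$ of these lie on the other side. So each side contains at least
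$$\max\{1,\ k/4-1\}\ge k/8$$
vertices of $C_{i+1}$.

Consider the sum of $\min\{|C|,k/8\}$ over all cells $C$. It lies between $0$ and $u$, and it never decreases when a cell is split. Splitting $C_{i+1}$ raises it by $k/8$. $\square$

**Lemma 3.2.** *At most $10u$ edges join different cells of $S_1,\dots,S_t$.*

**Proof:** Let $M=\bigcup_i(\delta_H(S_i)\setminus\Gamma_i)$. Then $|M|\le kt\le8u$. An edge outside $M$ that crosses $S_i$ lies in $\Gamma_i\subset H[C_i]$, so it crosses no $S_j$ with $j<i$. Thus an edge outside $M$ crosses at most one of the $S_i$.

Identify the cells with vectors in $\{0,1\}^t$. Form the simple graph in which two cells are adjacent if an edge outside $M$ joins them. Adjacent cells differ in exactly one coordinate. We claim that this graph is a forest.

Suppose it has a cycle, and let $j$ be the largest coordinate that changes along the cycle. Two consecutive cells differing in coordinate $j$ lie in $C_j$, which determines their first $j-1$ coordinates. The coordinates beyond $j$ are constant along the cycle. So only one pair of consecutive cells can differ in coordinate $j$. This is impossible, since the coordinate must change a positive even number of times.

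All edges outside $M$ between two adjacent cells $C,C'$ belong to a single $\Gamma_i$. There are therefore at most $2\min\{|C|,|C'|\}$ of them. Root each tree of the forest and charge these edges to the child cell. This gives at most $2u$ edges in total. $\square$

**Proof of Proposition 2.3:** Take the partition $\mathcal P_t$. It satisfies i) because the process has stopped.

Let $x(v)$ count the edges from $v$ to other cells. A loose vertex has $w(v)<4(x(v)+b(v))$. By Lemma 3.2,
$$\sum_{v\text{ loose}}w(v)\le80u+4b(U).$$
An edge between different parts joins different cells or meets a loose vertex. This proves ii).

There are at most $(80u+4b(U))/k$ loose vertices. Every other part lies in its own cell, which has more than $3k/4$ vertices. So there are at most $2u/k$ other parts. This proves iii).

To perform one step, try all sets $S$ and all parts $P$. A largest subset of the bipartite graph $\delta_H(S)\cap H[P]$ with all degrees at most two is found by a flow computation. It serves as $\Gamma$ if any set does. $\square$

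## 4. The statement of the main results

All algorithms below are deterministic, and all constants in the exponents are absolute.

**Theorem 4.1.** *Given a simple graph with integer edge costs and an integer $k\ge1$, one can find a cheapest $k$-edge-connected spanning subgraph, or decide that none exists, in time $2^{O(n)}$.*

Let $y_e$, $e\in E$, be elements of a commutative ring, and write $y^F=\prod_{e\in F}y_e$. In each case of Example 1.3 put
$$\mathcal Z=\sum_{F\subset E\text{ feasible}}y^F.$$

**Theorem 4.2.** *Consider a multigraph with edge-connectivity requirements at most $r$, where $r\ge1$, or a directed multigraph with the requirement of $r$-arc-connectivity.*

a) *The sum $\mathcal Z$ can be computed with $(r+1)^{O(n)}(m+1)$ ring operations.*

b) *For arbitrary integer costs, a cheapest feasible subgraph can be found in time $(nr)^{O(n)}$.*

**Theorem 4.3.** *For $k$-vertex-connectivity in a graph or digraph, with any $1\le k<n$, the sum $\mathcal Z$ can be computed with $n^{O(n)}$ ring operations.*

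**Corollary 4.4.** *In time $(r+1)^{O(n)}$, respectively $n^{O(n)}$, one can count the feasible subgraphs in Theorems 4.2 and 4.3. In the same time one can compute the probability of feasibility when the edges are kept independently with rational probabilities $p_e<1$. For costs in $\{0,\dots,W\}$, a cheapest feasible subgraph can be found with an additional factor $(W+1)^{O(1)}$.*

**Proof:** All intermediate values in the two algorithms are multilinear polynomials in the $y_e$ with integer coefficients of absolute value $n^{O(n)}$. So the numbers that occur have polynomial length.

For counting take $y_e=1$. For the probability take $y_e=p_e/(1-p_e)$ and multiply by $\prod_e(1-p_e)$. For costs take $y_e=x^{c(e)}\in\mathbb Z[x]$; the lowest exponent in $\mathcal Z$ is the optimum. To obtain a solution, go through the edges and delete each one whose deletion leaves the optimum unchanged. $\square$

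The proof of Theorem 4.1 needs the graph to be simple and undirected, and its constant is very large. We do not know whether time $2^{O(n)}$ is possible in Theorems 4.2 and 4.3. Nor do we know whether the dependence on $W$ can be removed for vertex connectivity. We claim no lower bounds; conditional subexponential algorithms for problems of low connectivity are given in [KPSXZ].

## 5. The complex of deficient sets

For a finite family $\mathcal D$ of nonempty sets, let $\Delta(\mathcal D)$ be the simplicial complex whose simplices are the nonempty laminar subfamilies of $\mathcal D$. Put
$$\chi(\mathcal D)=\sum_{L\subset\mathcal D\text{ laminar}}(-1)^{|L|},$$
where $L=\emptyset$ is included. This number is one minus the Euler characteristic of $\Delta(\mathcal D)$. It equals $1$ if $\mathcal D$ is empty, and $0$ if $\Delta(\mathcal D)$ is contractible.

**Definition 5.1.** In cases a) and b) of Example 1.3, the family of *deficient sets* of $F$ is
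$$\mathcal D(F)=\{X\ne\emptyset:h(X)>0\}.$$
In case c) there are two families,
$$\mathcal D^\pm(F)=\{X\ne\emptyset:h^\pm(X)>0,\ |X|\le|X^\pm|\}.$$
If $F$ is undirected they agree, and we write $\mathcal D(F)$ for both.

Some restriction on $X$ is necessary in case c), since $h^\pm(V)=k>0$ for every $F$.

**Theorem 5.2.** *If $F$ is feasible, its families of deficient sets are empty. If $F$ is infeasible, then $\Delta(\mathcal D(F))$ is contractible in cases* a) *and* b). *In case* c)*, at least one of $\Delta(\mathcal D^+(F))$ and $\Delta(\mathcal D^-(F))$ is then contractible.*

The proof occupies the next section. Summing over all $F$ gives
$$\mathcal Z=\sum_{F\subset E}y^F\chi(\mathcal D(F))=\sum_{L\text{ laminar}}(-1)^{|L|}\sum_{F:\ L\subset\mathcal D(F)}y^F\tag{3}$$
in every case except vertex connectivity of digraphs. In that case we use the product $\chi(\mathcal D^+(F))\,\chi(\mathcal D^-(F))$ and obtain
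$$\mathcal Z=\sum_{L^+,L^-\text{ laminar}}(-1)^{|L^+|+|L^-|}\sum_{F:\ L^+\subset\mathcal D^+(F),\ L^-\subset\mathcal D^-(F)}y^F.\tag{4}$$

## 6. The proof of Theorem 5.2

We use the following criterion.

**Lemma 6.1.** *Let $h$ be weakly supermodular. Let $\mathcal D$ be a family of nonempty sets such that $\beta(X)\in\mathcal D$ for all $X\in\mathcal D$. Suppose some extreme set $X_0\in\mathcal D$ overlaps no extreme member of $\mathcal D$. Then $\Delta(\mathcal D)$ is contractible.*

**Proof:** Delete the non-extreme members of $\mathcal D$ one at a time, in order of increasing size. When $X$ is about to be deleted, the extreme set $\beta(X)\ne X$ is still present.

A remaining set in the link of $X$ either contains $X$, is disjoint from $X$, or is a proper subset of $X$. In the last case it is extreme. By Lemma 1.5, none of these sets overlaps $\beta(X)$. The link is therefore a cone with apex $\beta(X)$, and deleting $X$ preserves the homotopy type.

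At the end only extreme sets remain. Their complex is a cone with apex $X_0$. $\square$

**Proof of Theorem 5.2:** In cases a) and b), feasibility is equivalent to $\mathcal D(F)=\emptyset$. Suppose $\mathcal D(F)\ne\emptyset$. The family is closed under $\beta$, since $h(\beta(X))\ge h(X)$. Take $X_0=\beta(V)$, respectively $X_0=\beta(V\setminus\{s\})$, and apply Lemmas 1.5 and 6.1.

Now consider case c). If $X\in\mathcal D^\pm(F)$, then $X^\pm\ne\emptyset$. The set $N_F^\pm[X]\setminus X$ is then a separator with $k-h^\pm(X)<k$ vertices. So both families are empty when $F$ is feasible.

Next let $X$ satisfy $X\ne\emptyset$, $X^+\ne\emptyset$ and $h^+(X)>0$. We claim that

$$X\in\mathcal D^+(F),\quad\text{or some } B\in\mathcal D^-(F)\text{ has } h^-(B)\ge h^+(X).\tag{5}$$

Indeed, if $|X|>|X^+|$, take $B=X^+$. No arc leads from $X$ to $B$, so $X\subset B^-$. This gives both $|B|\le|B^-|$ and $h^-(B)\ge h^+(X)$.

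Suppose $F$ is infeasible. After deleting fewer than $k$ suitable vertices, the rest splits into two nonempty sets with no arc from the first to the second. By (5), applied to the first set, one of the two families is nonempty.

Choose a sign and a member $X_0$ of the corresponding family with the largest possible value of $h^\pm$, and subject to this of smallest size. Reversing all arcs if necessary, we may assume that the sign is $+$. Write $h=h^+$. The inequality $|X|\le|X^+|$ passes to subsets of $X$. Hence $\mathcal D^+(F)$ is closed under $\beta$, and $X_0$ is extreme.

Assume that $X_0$ overlaps an extreme set $Y\in\mathcal D^+(F)$. Then $h(X_0\cap Y)<h(Y)$, and supermodularity gives $h(X_0\cup Y)>h(X_0)$. By (5) and the choice of $X_0$, we must have
$$X_0^+\cap Y^+=(X_0\cup Y)^+=\emptyset.$$
Every $X\in\mathcal D^+(F)$ satisfies $2|X^+|\ge h(X)+n-k$. Since $(X_0\cap Y)^+$ contains the disjoint sets $X_0^+$ and $Y^+$, it follows that
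$$h(X_0\cap Y)>|X_0^+|+|Y^+|-(n-k)\ge\tfrac12\bigl(h(X_0)+h(Y)\bigr)\ge h(Y).$$
This is a contradiction, so Lemma 6.1 applies to $\mathcal D^+(F)$. $\square$

## 7. The proof of Theorems 4.2 and 4.3

**Proof of Theorem 4.2 a):** We begin with the undirected case. Let $X\subset V$, $b\in\{0,\dots,r\}^V$ and $F\subset E[X]$. Let $\mathcal D(X,b,F)$ consist of the nonempty sets $Y\subset X$ with
$$b(Y)+d_F(Y)<f(Y).$$
One should think of $b(v)$ as the number of edges already chosen between $v$ and $V\setminus X$, capped at $r$. Define
$$A(X,b)=\sum_{F\subset E[X]}\ \sum_{L\subset\mathcal D(X,b,F)\text{ laminar}}(-1)^{|L|}y^F.$$
Then $A(\emptyset,b)=1$, and $A(V,0)=\mathcal Z$ by (3).

For $X\ne\emptyset$ write $A=A_0+A_1$, where $A_0$ collects the terms with $X\notin L$ and $A_1$ those with $X\in L$. The set $X$ overlaps none of its subsets, and $d_F(X)=0$. Hence
$$A_1(X,b)=\begin{cases}-A_0(X,b)&\text{if } b(X)<f(X),\\ 0&\text{otherwise.}\end{cases}\tag{6}$$

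For disjoint sets $Y,Y'$ and $a\in\{0,\dots,r\}^V$, put $C(Y,Y',a)=\sum_Jy^J$. Here $J$ runs over the sets of edges between $Y$ and $Y'$ with $\min\{d_J(v),r\}=a(v)$ for all $v$. For fixed $Y,Y'$, all these values are obtained with $O((m+1)(r+1)^n)$ operations by inserting one edge at a time.

Let $b\oplus a$ be the coordinatewise minimum of $b+a$ and $r$, and fix $v\in X$. We claim that
$$\begin{aligned}A_0(X,b)={}&\sum_aC(\{v\},X\setminus\{v\},a)\,A(X\setminus\{v\},b\oplus a)\\&+\sum_{v\in Y\subsetneq X}\ \sum_aC(Y,X\setminus Y,a)\,A_1(Y,b\oplus a)\,A(X\setminus Y,b\oplus a).\end{aligned}\tag{7}$$
The first line accounts for the families $L$ in which no member contains $v$; in that case put $Y=\{v\}$. The second accounts for the families whose largest member containing $v$ is $Y$. In both cases every member of $L$ lies in $Y$ or in $X\setminus Y$.

Write $F=F[Y]\cup J\cup F[X\setminus Y]$. For $T\subset Y$ we have
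$$b(T)+d_F(T)=\sum_{u\in T}\bigl(b(u)+d_J(u)\bigr)+d_{F[Y]}(T).$$
Capping each summand $b(u)+d_J(u)$ at $r$ does not affect whether this number is smaller than $f(T)\le r$. The same holds for $T\subset X\setminus Y$. So, once $J$ is fixed, the sums on the two sides are independent, which proves (7).

Formulas (6) and (7) compute all values in order of increasing $|X|$. They have $O(3^n(r+1)^{2n})$ terms altogether.

In the directed case, $b=(b^+,b^-)$ and $a$ record capped out-degrees and in-degrees separately. A nonempty set $Y\subset X$ belongs to $\mathcal D(X,b,F)$ if $s\notin Y$ and
$$\min\{b^+(Y)+d_F^+(Y),\ b^-(Y)+d_F^-(Y)\}<r.$$
The condition in (6) becomes $s\notin X$ and $\min\{b^+(X),b^-(X)\}<r$. The proof of (7) is unchanged, and there are $O(3^n(r+1)^{4n})$ terms. $\square$

For large costs we need the following form of the rank-based method of [BCKN] and [FLPS].

**Lemma 7.1.** *Let an acyclic directed multigraph with two distinguished nodes, a start and an end, be given. Let each arc $a$ carry an integer cost and an integer $N\times N$ matrix $M_a$. Let $\varphi_0\in\mathbb Z^N$, and let $\Lambda$ be an integer matrix with $N$ columns. For a path $p=(a_1,\dots,a_l)$ from the start put $\varphi(p)=M_{a_l}\cdots M_{a_1}\varphi_0$. Then a cheapest path from start to end with $\Lambda\varphi(p)\ne0$, if there is one, can be found in time polynomial in the size of these data.*

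**Proof:** We process the nodes in topological order and store at most $N$ paths to each node. The invariant is that, for every path $p$ to the node, $\varphi(p)$ is a rational linear combination of the vectors of stored paths that cost no more than $p$.

At the start we store the empty path. At any other node, extend the paths stored at its predecessors by one arc and sort the results by cost. Keep a path exactly when its vector is not in the span of the vectors already kept. Linearity preserves the invariant, and all numbers have polynomial length.

If $p$ leads to the end and $\Lambda\varphi(p)\ne0$, then some stored path of no greater cost has the same property. $\square$

**Proof of Theorem 4.2 b):** Take nodes $0,\dots,m$ with two arcs from $i-1$ to $i$, one omitting and one buying the $i$-th edge. Index the coordinates by the pairs $(L,a)$, where $L$ is laminar and $a:L\to\{0,\dots,r\}$. There are $(nr)^{O(n)}$ such pairs.

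Let $\varphi(F)$ have entry $1$ at $(L,a)$ if $\min\{d_F(X),r\}=a(X)$ for all $X\in L$, and entry $0$ otherwise. In the directed case, let $a$ record both $d_F^+$ and $d_F^-$.

For each $L$, the corresponding block of $\varphi(F)$ is a unit vector. Adding a new edge moves it to a unit vector that depends only on the old one and on that edge. So adding an edge acts linearly on $\varphi(F)$. Moreover, $\chi(\mathcal D(F))$ is a linear form in $\varphi(F)$ with coefficients $0,\pm1$. By Theorem 5.2 it is nonzero exactly for feasible $F$. Now apply Lemma 7.1. $\square$

For vertex connectivity we evaluate the inner sums of (3) and (4) one at a time.

**Lemma 7.2.** *Let $\mathcal T,\mathcal T'$ be hierarchies on sets $A,B$ of size at most $n$. Let ring elements $\omega(u,S)$ be given for $u\in A$ and $S\subset B$. Then the polynomial*
$$\sum_{(S_u)_{u\in A}}\ \prod_{u\in A}\omega(u,S_u)\prod_{X\in\mathcal T}s_X^{\,|\bigcup_{u\in X}S_u|}\prod_{Y\in\mathcal T'}t_Y^{\,|\{u\in A:\ S_u\cap Y\ne\emptyset\}|},$$
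*where each $S_u$ runs over the subsets of $B$, can be computed with $n^{O(n)}$ ring operations.*

**Proof:** For a leaf of $\mathcal T$, and for a node $X$ with children $X_1,X_2$, put
$$R_{\{u\}}(S)=\omega(u,S)\,s_{\{u\}}^{|S|}\prod_{Y\in\mathcal T',\ Y\cap S\ne\emptyset}t_Y,\qquad R_X(S)=s_X^{|S|}\sum_{S_1\cup S_2=S}R_{X_1}(S_1)R_{X_2}(S_2).$$
By induction, $R_X(S)$ is the sum of the lemma for the subtree below $X$, restricted to the choices with $\bigcup_{u\in X}S_u=S$. The required polynomial is $\sum_SR_A(S)$. We have used $O(n4^n)$ operations on polynomials in fewer than $4n$ variables, of degree at most $n$ in each. $\square$

**Proof of Theorem 4.3:** Put $y_{uv}=0$ when $uv\notin E$. Whether $X\in\mathcal D^\pm(F)$ depends only on $|X|$ and $|N_F^\pm[X]|$. Since (3) and (4) have $n^{O(n)}$ outer terms, it suffices to compute the generating polynomial of these neighbourhood sizes for fixed laminar families. The inner sum is then a sum of coefficients of that polynomial.

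*Digraphs.* Extend $L^+$ and $L^-$ to hierarchies $\mathcal T$ and $\mathcal T'$ on $V$. Apply Lemma 7.2 with $A=B=V$. Let $\omega(u,S)=\prod_{v\in S\setminus\{u\}}y_{uv}$ if $u\in S$, and $\omega(u,S)=0$ otherwise. A subgraph $F$ corresponds to the choice $S_u=N_F^+[\{u\}]$. The exponents of $s_X$ and $t_Y$ are then $|N_F^+[X]|$ and $|N_F^-[Y]|$, as required.

*Graphs.* Extend $L$ to a hierarchy $\mathcal T$ on $V$, and take one variable $t_X$ for each $X\in\mathcal T$. For every pair of siblings $A,B$ in $\mathcal T$, apply Lemma 7.2 once to the subtrees below them, with $\omega(u,S)=\prod_{v\in S}y_{uv}$ and $s_X=t_X$. Multiply the resulting $n-1$ polynomials.

Each edge runs between exactly one pair of siblings, so each $F$ contributes once, with weight $y^F$. For $X\in\mathcal T$, the set $V\setminus X$ is the disjoint union of the siblings of the nodes on the path from $X$ to the root. Hence the total exponent of $t_X$ is the number of neighbours of $X$ outside $X$. $\square$

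## 8. The proof of Theorem 4.1

We need two published results.

**Theorem 8.1** (Edmonds [E]). *If every nonempty vertex set not containing the vertex $s$ is entered by at least $k$ arcs of a directed multigraph, then there are $k$ arc-disjoint spanning arborescences rooted at $s$.*

**Theorem 8.2** (Gurjar and Thierauf [GT]). *Given $p$, one can compute deterministically, in time $2^{(\log p)^{O(1)}}$, a list of points of $\mathbb Z^p$ with the following property. If $A_1,\dots,A_p$ are rational square matrices of equal size and rank at most one, and $\det(\sum_iz_iA_i)$ is not the zero polynomial, then it is nonzero at some point of the list.*

Let $H$ be a multigraph on $\{1,\dots,q\}$, and replace each edge by two opposite arcs. A *selection* is a set of these arcs with in-degree $0$ at vertex $1$ and in-degree $k$ at every other vertex. Let $\varepsilon_1,\varepsilon_2,\dots$ denote unit vectors. Given a vector $\xi_a\in\mathbb Q^k$ for each selected arc $a$ from $i$ to $j$, put
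$$\zeta_a=(\varepsilon_j-\varepsilon_i)\otimes\xi_a\in\mathbb Q^q\otimes\mathbb Q^k.$$
Deleting the $k$ coordinates of vertex $1$ turns the $\zeta_a$ into the columns of a square matrix $D(\xi)$. The next lemma is a linear form of Edmonds' matroid description of arborescence packings.

**Lemma 8.3.** a) *If the $\zeta_a$ are linearly independent for some selection and some $\xi$, then $H$ is $k$-edge-connected.*

b) *If $H$ is $k$-edge-connected, then for some selection $\det D(\xi)$ is a nonzero polynomial in the coordinates of the $\xi_a$.*

**Proof:** a) Let $\emptyset\ne X\subset\{2,\dots,q\}$. Exactly $k|X|$ selected arcs have their head in $X$. The vectors of those with both ends in $X$ lie in a space of dimension $k(|X|-1)$. So at least $k$ selected arcs enter $X$, and they come from distinct edges.

b) Select the union of $k$ arborescences given by Theorem 8.1. Let $\xi_a$ be the $j$-th unit vector on the $j$-th arborescence. After reordering, $D(\xi)$ is block diagonal, and its blocks are reduced incidence matrices of spanning trees. These are invertible. $\square$

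**Proof of Theorem 4.1:** We may assume that $G$ is $k$-edge-connected, so $k<n$. We use the notation of Section 2.

Fix $b:V\to\mathbb Z_{\ge0}$ with $b(V)\le180n$. There are $\binom{181n}{n}=2^{O(n)}$ choices. Attach $b(v)$ *stubs* to each vertex $v$, and give each stub $\sigma$ two *ports* $\sigma^+,\sigma^-$. A stub will be one end of an edge between two parts. Its ports will stand for the outgoing and incoming directions of that edge.

A *name* is a port or an ordered pair of vertices. Fix a vector $\xi_\nu\in\mathbb Z^k$ for every name $\nu$, by taking a point from the list of Theorem 8.2 with one variable for each coordinate of each $\xi_\nu$. There are $O(n^3)$ variables, so the list has total size $2^{O(n)}$.

Put $q_0=\lfloor802n/k\rfloor$ and
$$\Omega=(\mathbb Q^{q_0}\otimes\mathbb Q^k)\ \oplus\bigoplus_{\pi\text{ port}}\mathbb Q\,\eta_\pi.$$
Then $\dim\Omega\le1162n$.

The following nondeterministic procedure buys edges and emits vectors of $\Omega$. It keeps a set $X$ of finished vertices and a counter for each of the numbers $1,\dots,q_0$. Each stub is fresh, open or closed. Initially $X=\emptyset$, all counters are $0$, and all stubs are fresh. While $X\ne V$, it performs four steps, with all loops in a fixed order.

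1. Choose a nonempty $P\subset V\setminus X$ for which $K(P,b)$ exists. Give the classes of $P$ the next unused numbers; by (2), these do not exceed $q_0$. For $v\in P$, let $[v]$ be the number of its class.

2. Buy $K(P,b)$. For each ordered pair $(u,v)$ with $uv\in K(P,b)$ and $[u]\ne[v]$, decide whether to select it. If so, emit $(\varepsilon_{[v]}-\varepsilon_{[u]})\otimes\xi_{(u,v)}$ and add one to the counter of $[v]$.

3. For each edge $uv$ with $u\in X$ and $v\in P$, decide whether to buy it. To buy it, choose an open stub $\sigma$ of $u$ and a fresh stub of $v$, and close both. For each active port $\pi$ of $\sigma$, emit $\varepsilon_{[v]}\otimes\xi_\pi-\eta_\pi$. If $\sigma^+$ is active, add one to the counter of $[v]$.

4. Open each remaining fresh stub $\sigma$ of each $v\in P$, and declare an arbitrary subset of its two ports *active*. For each active port $\pi$ of $\sigma$, emit $\varepsilon_{[v]}\otimes\xi_\pi-\eta_\pi$. If $\sigma^-$ is active, add one to the counter of $[v]$. Finally add $P$ to $X$.

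A run is abandoned when a counter exceeds $k$. It *accepts* if at the end all stubs are closed, the counter of class $1$ is $0$, and the counters of all other classes are $k$. We call an accepting run *good* if the list of emitted vectors is linearly independent.

*A cheapest good run can be found in time $2^{O(n)}$.* The state of the procedure consists of $X$, $P$, the number of earlier classes, the position in the loops, the status of the stubs and ports, and the counters. The partition of $X$ into earlier parts and classes is not needed. Since $(k+1)^{q_0}\le2^{802n}$, there are $2^{O(n)}$ states. The transitions form an acyclic directed multigraph, which can be constructed in time $2^{O(n)}$ by Section 2. We merge the accepting states into one end node.

Give each transition the cost of the edges it buys. Let it act on the exterior algebra $\bigwedge\Omega$, of dimension $2^{O(n)}$, by multiplication with the vectors it emits. A list of vectors is independent exactly when its exterior product is nonzero. So Lemma 7.1 applies with $\varphi_0=1$ and $\Lambda$ the identity.

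*Good runs buy $k$-edge-connected graphs.* No edge is offered twice. In an accepting run every stub is used exactly once, so the chosen parts and the bought edges $F$ form a $b$-configuration.

Each pair selected in step 2 represents an arc of $\overline F$. If a stub $\sigma$ opened at $u$ is closed by the edge $uv$, its active ports also represent arcs: $\sigma^+$ the arc from $[u]$ to $[v]$, and $\sigma^-$ the opposite one. The counters show that all these arcs form a selection. For each of them, let $\xi_a$ be the vector of its name.

For an active port $\pi$, the basis vector $\eta_\pi$ occurs in exactly two emitted vectors. Their difference is $\pm\zeta_a$, where $a$ is the arc represented by $\pi$. Therefore

$$\text{the run is good}\iff\text{the vectors }\zeta_a\text{ are linearly independent.}\tag{8}$$

By Lemma 8.3 a) and Proposition 2.6, the graph $F$ of a good run is $k$-edge-connected.

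*Some good run buys $F^*$.* Take $b$ and the configuration from Proposition 2.5. Order its parts and number the classes as in step 1. Choose a selection on $\overline{F^*}$ as in Lemma 8.3 b). At each vertex, assign the edges leading to other parts bijectively to the stubs. These choices define an accepting run that buys $F^*$ and represents this selection, whatever the value of $\xi$.

Distinct selected arcs have distinct names. Thus $\det D(\xi)$ is a nonzero polynomial in our variables. Each variable occurs linearly and in at most one column, so its coefficient matrix has rank at most one. By Theorem 8.2, the determinant is nonzero at some point of the list. For this point the run is good by (8).

We compute a cheapest good run for every $b$ and every $\xi$ in the list, and return the cheapest of the graphs bought. This graph is $F^*$, and the total time is $2^{O(n)}$. $\square$
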